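\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Metric dimension beyond chordal graphs:\\ the limit of tractability in tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Metric dimension beyond chordal graphs}
\institute{}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least size of a set of vertices to which no two vertices have the same distances. Bousquet, Deschamps and Parreau showed that computing it is FPT by treewidth in chordal graphs. They asked about tree-decompositions whose bags have bounded size and bounded diameter. Chakraborty, Ordyniak and Siebertz recently proved that the problem is NP-hard in this setting.

We show that a single structure, which we call a critical book, accounts for this hardness: if there is no large critical book, the problem is polynomial. This yields complete dichotomies for treewidth combined with tree-length, with hyperbolicity, or with any finite set of allowed hole lengths, and for tree-length combined with any set of excluded minors of minimum degree at least three. In particular, the problem is polynomial on graphs of treewidth two and bounded tree-length. We also prove that it is FPT on even-hole-free graphs, parameterized by clique-width and the length of a longest hole.
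\end{abstract}

\section{Introduction}

Suppose that an agent moves in a known network and can measure its distance to a few sensors. How many sensors are needed for these measurements to always reveal its position? The question is easy on trees. This paper is about how far a network can be from a tree before it becomes hard.

Let $G=(V,E)$ be a connected graph. A vertex $s$ \emph{resolves} a pair $\{x,y\}$ if $d(s,x)\neq d(s,y)$. A set is \emph{resolving} if every pair of distinct vertices is resolved by one of its elements. The least size $\dim(G)$ of a resolving set is the \emph{metric dimension}, a notion due to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}. The \MD{} problem asks whether $\dim(G)$ is at most a given integer. It is NP-complete~\cite{GJ}, and remains so on planar graphs~\cite{DPSL}, split graphs~\cite{ELW} and interval graphs~\cite{FMNPV}. It is polynomial on trees~\cite{HM,Sla} and on outerplanar graphs~\cite{DPSL}.

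\paragraph{Parameterized algorithms.}
A graph can resemble a tree by having small separators, which is measured by treewidth. It can also have nearly the metric of a tree, which is measured by tree-length, by hyperbolicity, or by the length of its \emph{holes} (induced cycles of length at least four). Neither property is enough for \MD. For the second one, this follows from the hardness on split graphs. For treewidth, the problem is W[1]-hard~\cite{BP}. It is NP-hard at treewidth $24$~\cite{LP} and, by a recent result of Benoit~\cite{Ben}, at treewidth $2$.

Several algorithms use both properties at once. \MD{} is FPT by tree-length plus maximum degree~\cite{BFGR}, by treewidth plus diameter~\cite{FGK,GKMST}, and by bag-connected pathwidth~\cite{COS}. Bousquet, Deschamps and Parreau~\cite{BDP} proved that it is FPT by treewidth on chordal graphs, and asked whether bags of bounded size and bounded diameter suffice. Chakraborty, Ordyniak and Siebertz~\cite{COS} answered negatively: the problem is NP-complete on planar graphs of treewidth $3$ and tree-length $2$ whose holes have length $4$. Their graphs consist of many ladders attached to a common edge through subdivided copies of $K_4$.

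We prove that hardness requires a structure of this kind. It is described by two definitions. A neighbour $u$ of $x$ \emph{leads to} a set $S$ if $d(u,s)=d(x,s)-1$ for all $s\in S$.

\begin{definition}
Let $H(x,y)=\{s\in V: d(s,y)\le d(s,x)\}$. A vertex $x$ is \emph{$t$-critical} if there is a vertex $y$ with $d(x,y)\ge t$ such that no neighbour of $x$ leads to $H(x,y)$.
\end{definition}

\begin{definition}
A \emph{$t$-book} consists of vertices $z_1\ne z_2$ and $z_3\ne z_4$, the \emph{hubs} (the two pairs may overlap or coincide), and of $t$ disjoint connected sets avoiding the hubs, the \emph{pages}. Each page must contain two disjoint connected sets, one adjacent to both $z_1$ and $z_2$, the other adjacent to both $z_3$ and $z_4$. The $t$-book is \emph{critical} if each page contains a $t$-critical vertex at distance at least $t$ from the hubs.
\end{definition}

A cycle is \emph{isometric} if distances along it are distances in $G$. Bounding the treewidth and the length of isometric cycles is equivalent to bounding the size and the diameter of the bags (see Section~\ref{sec:dec}). Our main theorem is therefore set exactly in the framework proposed in~\cite{BDP}.

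\begin{theorem}\label{thm:main}
For all $w,\ell,t$, \MD{} can be solved in polynomial time on graphs of treewidth at most $w$ with no isometric cycle longer than $\ell$ and no critical $t$-book.
\end{theorem}

The degree of the polynomial depends on $w,\ell,t$. Up to this loss, Theorem~\ref{thm:main} contains the four algorithms listed above. Graphs of maximum degree less than $t$ have no $t$-book. Graphs of diameter less than $t$ have no $t$-critical vertex. Chordal graphs have no $5$-critical vertex (Lemma~\ref{lem:fork}). Finally, suppose that a path-decomposition has bags of size and diameter at most $k$. If $t>k$, each page of a critical $t$-book meets the first or the last bag containing $z_1$, so $t\le 2k$.

When there are no critical vertices at all, we obtain an FPT algorithm, even for clique-width. This extends the theorem of~\cite{BDP} as follows.

\begin{theorem}\label{thm:fpt}
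On graphs with no even hole and no hole longer than $\ell$, \MD{} is FPT parameterized by clique-width plus $\ell$. On $\frac12$-hyperbolic graphs, it is FPT parameterized by clique-width.
\end{theorem}

The parameter $\ell$ is needed, since the problem is NP-complete on even-hole-free graphs of treewidth at most $4$ (Lemma~\ref{lem:hard}). The next two theorems show that, in several natural families of classes, our algorithms reach every tractable case (assuming $\mathrm{P}\ne\mathrm{NP}$).

\begin{theorem}\label{thm:class}
Fix integers $w$ and $\lambda$, a number $\delta$, and a finite set $L$ of integers larger than three. On graphs of treewidth at most $w$, \MD{} is NP-complete under the additional restriction that
\begin{itemize}
\item[(a)] all hole lengths are in $L$, if $w\ge3$ and $L$ contains an even number;
\item[(b)] the tree-length is at most $\lambda$, if $w\ge3$ and $\lambda\ge2$;
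\item[(c)] the graph is $\delta$-hyperbolic, if $w\ge3$ and $\delta\ge1$.
\end{itemize}
In each of the three items, it is polynomial in all the other cases.
\end{theorem}

Let $B_t$ be the graph made of $t$ copies of $K_4$ sharing one edge.

\begin{theorem}\label{thm:minor}
Let $\mathcal M$ be a set of graphs of minimum degree at least three. If some member of $\mathcal M$ is a minor of some $B_t$, then for every $\lambda$, \MD{} is polynomial on $\mathcal M$-minor-free graphs of tree-length at most $\lambda$. Otherwise it is NP-complete on $\mathcal M$-minor-free graphs of tree-length at most two.
\end{theorem}

Our contribution lies mainly in the algorithms. The hardness in (b), in (c), and in (a) when $4\in L$ comes from~\cite{COS}, and all our reductions are variants of the one given there.

The main algorithm is a dynamic programming which keeps one partial solution for each possible remaining instance. The difficulty is to bound the number of these instances, because a vertex deep on one side of a separator may be confused with a vertex deep on the other side. We show that such vertices lie in a bounded number of branches of the graph. Otherwise many branches reach the solution through the same few vertices. The first vertices of these branches must still be resolved, and the shortest paths that resolve them form a book.

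Section~\ref{sec:prelim} contains the structural lemmas. The algorithm is described in Section~\ref{sec:algo} and analysed in Section~\ref{sec:main}. We prove Theorem~\ref{thm:fpt} in Section~\ref{sec:fpt} and the dichotomies in Section~\ref{sec:hard}.

\paragraph{Further work.}
The exponent in Theorem~\ref{thm:main} is large, and we do not know whether it can be made independent of the parameters, even at treewidth two. We do not claim that every class with large critical books is hard. In particular, Theorem~\ref{thm:minor} leaves open the case of excluded minors with vertices of degree at most two. It would also be interesting to replace treewidth by clique-width in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tree-decompositions}\label{sec:dec}

Throughout, $G=(V,E)$ is a simple connected graph with $n\ge2$ vertices. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. Diameters of sets are measured in $G$. A \emph{geodesic} is a shortest path of $G$, and $I(x,y)$ is the set of vertices lying on a geodesic from $x$ to $y$. We often use the following fact without mention: if $v\in I(x,y)$ and $u\in I(x,v)$, then $u\in I(x,y)$ and $v\in I(u,y)$.

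A \emph{tree-decomposition} assigns sets of vertices, called \emph{bags}, to the nodes of a tree, so that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Minimizing the largest size of a bag minus one gives the \emph{treewidth}. Minimizing the largest diameter of a bag gives the \emph{tree-length}. A graph is \emph{$\delta$-hyperbolic} if, for all vertices $u,v,x,y$, the two largest of the sums $d(u,v)+d(x,y)$, $d(u,x)+d(v,y)$ and $d(u,y)+d(v,x)$ differ by at most $2\delta$.

Isometric cycles are induced. They have length at most $3\lambda$ in a graph of tree-length $\lambda$~\cite{DG}. They have length at most $4\delta+3$ in a $\delta$-hyperbolic graph, as one sees by taking four almost equally spaced vertices.

A set is \emph{$k$-small} if its size and its diameter are at most $k$. A \emph{$k$-decomposition} is a tree-decomposition with $k$-small bags. We use two known results.

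\begin{lemma}[Diestel and M\"uller~\cite{DM}]\label{lem:DM}
For all $w,\ell$ there is $k$ such that every connected graph of treewidth at most $w$ with no isometric cycle longer than $\ell$ has a tree-decomposition whose bags are connected and of size at most $k$. In particular, it has a $k$-decomposition.
\end{lemma}

\begin{lemma}[uniform quasi-wideness, see~\cite{NO}]\label{lem:wide}
For all $k,\rho$ there is $b\ge1$ such that, for every $m$, there is $N$ with the following property. Let $Y$ be a set of at least $N$ vertices in a graph $G^*$ of treewidth at most $k$. Then there is a set $Z^*$ of at most $b$ vertices such that $Y\setminus Z^*$ contains $m$ vertices pairwise at distance more than $\rho$ in $G^*-Z^*$.
\end{lemma}

Our dynamic programming runs on the following structure. Given $k$ and a vertex $r$, a \emph{side} is a non-empty set $A\subseteq V\setminus\{r\}$ such that $N(A)$ is $k$-small. A \emph{hierarchy} is a sequence of sides, ending with $V\setminus\{r\}$, in which each side is the disjoint union of at most two earlier sides and at most one further vertex.

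\begin{lemma}\label{lem:hier}
If $G$ has a $k$-decomposition, then for every $r$ a hierarchy with $O(n)$ sides can be found in time $n^{O(k)}$. The decomposition need not be given.
\end{lemma}

\begin{proof}
Call a connected set $A\subseteq V\setminus\{r\}$ \emph{good} if it has a vertex $v$ such that $N(A)\cup\{v\}$ is $k$-small and all components of $A\setminus\{v\}$ are good. A good set is a component of $G-Z$ for some $Z$ of size at most $k$. So all good sets can be listed, by increasing size, in time $n^{O(k)}$.

Root a $k$-decomposition at a bag containing $r$. For a connected set $A$, let $\beta(A)$ be the highest bag meeting $A$. We show by induction that a connected set $A\subseteq V\setminus\{r\}$ is good if $N(A)\subseteq\beta(A)$. Take $v\in A\cap\beta(A)$ and a component $A'$ of $A\setminus\{v\}$. A vertex of $N(A')$ lies in $\beta(A)$ and in a bag meeting $A'$. Hence it lies in $\beta(A')$, which is between these two bags. So $A'$ is good by induction, and $A$ is good. For the same reason $r\in\beta(A)$ for each component $A$ of $G-r$, so these components are good.

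To build a good set $A$, build the components of $A\setminus\{v\}$ recursively, merge them one at a time, and add $v$. The intermediate unions have their neighbourhood in $N(A)\cup\{v\}$, so they are sides. Finally, merge the components of $G-r$.\qed
\end{proof}

\subsection{Critical vertices}

A \emph{ladder with $m$ rungs} consists of two disjoint induced paths $p_1\dots p_h$ and $q_1\dots q_h$ with exactly $m$ edges between them, all of the form $p_iq_i$. Two consecutive rungs bound an even hole.

\begin{lemma}\label{lem:fork}
Let $\ell\ge3$ and $m\ge1$.
\begin{itemize}
\item[(i)] If $G$ has no hole longer than $\ell$ and no ladder with more than $m$ rungs, then $G$ has no $((m+1)(\ell-2)+3)$-critical vertex. In particular, a graph with no even hole and no hole longer than $\ell$ has no $(2\ell-1)$-critical vertex.
\item[(ii)] If $G$ is $\frac12$-hyperbolic, then $G$ has no $5$-critical vertex.
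\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $d(x,y)\ge5$ and that no neighbour of $x$ leads to $H=H(x,y)$. For a neighbour $u$ of $x$, let $H_u=\{s\in H: u\in I(x,s)\}$. These sets cover $H$ and none equals $H$, so they do not form a chain. Hence there are neighbours $u,v$ of $x$ and vertices $s\in H_u\setminus H_v$ and $s'\in H_v\setminus H_u$.

\smallskip\noindent(i) Let $xp_1p_2\dots$ be a geodesic to $s$ with $p_1=u$, and let $xq_1q_2\dots$ be a geodesic to $s'$ with $q_1=v$. If $p_i=q_i$ or $p_iq_{i+1}\in E$, then $u\in I(x,s')$, which is false. Symmetrically $q_ip_{i+1}\notin E$. Since $p_i$ and $q_i$ are at distance $i$ from $x$, the paths $p_1p_2\dots$ and $q_1q_2\dots$ are disjoint, and all edges between them have the form $p_iq_i$.

Let $\rho=\lceil d(x,y)/2\rceil$. All vertices of $H$ are at distance at least $\rho$ from $x$. The set $H$ is connected, because it contains $I(z,y)$ for each $z\in H$. So $H'=H\cup\{p_i,q_i:i\ge\rho\}$ is connected and at distance at least $\rho$ from $x$. Let $R$ be a shortest path from $p_{\rho-1}$ to $q_{\rho-1}$ among those whose interior, possibly empty, is in $H'$. Together with $p_{\rho-1}\dots p_1xq_1\dots q_{\rho-1}$, it forms a cycle $C$.

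The chords of $C$ are edges $p_iq_i$ with $i\le\rho-2$. If there are $j$ of them, they cut $C$ into $j+1$ induced cycles, so $|C|\le(j+1)(\ell-2)+2$. If $R$ is an edge, then $|C|=2\rho-1$ and $j\le m-1$. Otherwise $|C|\ge2\rho$ and $j\le m$. In both cases $d(x,y)\le2\rho\le(m+1)(\ell-2)+2$.

\smallskip\noindent(ii) Let $\Sigma=d(x,s)+d(x,s')$. As $s,s'\in H$, the sums $d(x,s)+d(y,s')$ and $d(x,s')+d(y,s)$ are at most $\Sigma$. By hyperbolicity $d(x,y)+d(s,s')\le\Sigma+1$, so $d(s,s')\le\Sigma-4$. Now
\begin{gather*}
d(u,s')+d(v,s)\ge\Sigma,\qquad d(u,s)+d(v,s')=\Sigma-2,\\
d(u,v)+d(s,s')\le\Sigma-2,
\end{gather*}
which contradicts $\frac12$-hyperbolicity.\qed
\end{proof}

Without critical vertices, only close pairs need to be resolved. The idea of moving both vertices of a pair by one step is used for chordal graphs in~\cite{BDP}.

\begin{lemma}\label{lem:local}
Let $t\ge3$ and assume that $G$ has no $t$-critical vertex. If $S$ resolves all pairs of distinct vertices at distance less than $t$, then $S$ is resolving.
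\end{lemma}

\begin{proof}
The set $S$ is not empty, so fix $s_0\in S$. Suppose that some pair $\{x,y\}$ is unresolved, and choose it with $d(x,s_0)$ minimum. Then $d(x,y)\ge t$ and $S\subseteq H(x,y)\cap H(y,x)$. So $x$ has a neighbour $x'$ and $y$ has a neighbour $y'$ that lead to $S$. They are distinct since $t\ge3$. The pair $\{x',y'\}$ is unresolved and closer to $s_0$, a contradiction.\qed
\end{proof}

\subsection{Books and resolving sets}

\begin{lemma}\label{lem:minor}
A graph with a $(t+2)$-book has a $B_t$ minor.
\end{lemma}

\begin{proof}
Split the hubs into two sets $Z_1,Z_2$ that separate $z_1$ from $z_2$ and $z_3$ from $z_4$. This is possible because a graph with at most two edges is bipartite. Add one page to $Z_1$ and another page to $Z_2$. Every hub has a neighbour in every page, so we get two adjacent connected sets. In each of the $t$ other pages, extend the two given sets to a partition of the page into two connected sets. These are adjacent to each other, to $Z_1$ and to $Z_2$.\qed
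\end{proof}

Let $S,Z\subseteq V$. A vertex $x$ is \emph{routed} (to $S$ through $Z$) if $I(x,s)$ meets $Z$ for every $s\in S$. Equivalently,
\[ d(x,s)=\min_{z\in Z}\big(d(x,z)+d(z,s)\big)\quad\text{for all } s\in S. \]
A \emph{link} is a connected set, disjoint from $Z$, with at least two neighbours in $Z$. The \emph{territory} of a vertex $x\notin Z$ is the set of vertices reachable from $x$ by a walk that avoids $Z$ and is a concatenation of at most three geodesics. It is connected. The next lemma is the source of the pages.

\begin{lemma}\label{lem:page}
Let $S\neq\emptyset$ and let $x\notin Z$ be routed. The territory of $x$ contains a routed vertex adjacent to $Z$, or two disjoint links.
\end{lemma}

\begin{proof}
Let $Z_0=\{z\in Z: I(x,z)\cap Z=\{z\}\}$. For each $s\in S$, a vertex of $I(x,s)\cap Z$ closest to $x$ belongs to $Z_0$. Fix a breadth-first search tree rooted at $x$. For $z\in Z_0$, let $e_z$ be the parent of $z$ and let $P_z$ be the tree path from $x$ to $e_z$. The union $T$ of the paths $P_z$ is a tree contained in the territory of $x$, and
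\begin{equation}\label{eq:T}
I(x,v)\cap Z=\emptyset\quad\text{for all }v\in T.
\end{equation}
If some $e_z$ is routed we are done, so assume that none is.

Let $z\in Z_0$. Choose $s_z\in S$ with $I(e_z,s_z)\cap Z=\emptyset$, and choose $\sigma(z)\in Z_0\cap I(x,s_z)$. We have
\begin{equation}\label{eq:avoid}
z\notin I(x,s_z)\qquad\text{and}\qquad I(e_z,s_z)\cap P_{\sigma(z)}=\emptyset .
\end{equation}
Indeed, $z\in I(x,s_z)$ would give $z\in I(e_z,s_z)$. A vertex $v\in I(e_z,s_z)\cap P_{\sigma(z)}$ would give $\sigma(z)\in I(v,s_z)\subseteq I(e_z,s_z)$. In particular, $\sigma(z)\ne z$.

We now build a link that avoids $P_{\sigma(z)}$. On a geodesic from $\sigma(z)$ to $s_z$, let $z^*$ be the last vertex of $Z$. Note that
\begin{equation}\label{eq:star}
\sigma(z)\in I(x,z^*)\qquad\text{and}\qquad z^*\in I(x,s_z).
\end{equation}
The part of this geodesic after $z^*$ contains $s_z$. It avoids $T$ by~\eqref{eq:T}, since $\sigma(z)\in I(x,v)$ for each of its vertices $v$. On a geodesic from $e_z$ to $s_z$, let $u$ be the last vertex of $T$. Let $\Lambda_z$ be the union of the part of the first geodesic after $z^*$ and the part of the second after $u$. This set is connected, is disjoint from $T\cup Z$, lies in the territory of $x$, and is adjacent to $u$ and to $z^*$.

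Take $\zeta\in Z_0$ with $u\in P_\zeta$, and let $Q_z$ be the subpath of $P_\zeta$ from $u$ to $e_\zeta$. By~\eqref{eq:avoid}, $u\notin P_{\sigma(z)}$. Hence $\zeta\ne\sigma(z)$, and $Q_z$, which consists of descendants of $u$, is disjoint from $P_{\sigma(z)}$. As $\zeta\in Z_0$, we have $\sigma(z)\notin I(x,\zeta)$, so $\zeta\ne z^*$ by~\eqref{eq:star}. Thus $Q_z\cup\Lambda_z$ is a link.

Now fix $z\in Z_0$ and let $y=\sigma(z)$. We have $y^*\ne z^*$, since otherwise~\eqref{eq:star} gives $y\in I(x,y^*)\subseteq I(x,s_y)$, against~\eqref{eq:avoid}. So if $\Lambda_z$ meets $\Lambda_y$, then $\Lambda_z\cup\Lambda_y$ and $T$ are disjoint links. Assume that $\Lambda_z$ and $\Lambda_y$ are disjoint. The path $Q_z$ avoids $P_y$ and the path $Q_y$ avoids $P_{\sigma(y)}$. So the three subtrees $Q_z$, $Q_y$ and $P_y\cup P_{\sigma(y)}$ of $T$ have no common vertex. By the Helly property of subtrees, two of them are disjoint. The corresponding two of the links $Q_z\cup\Lambda_z$, $Q_y\cup\Lambda_y$ and $P_y\cup P_{\sigma(y)}$ are disjoint.\qed
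\end{proof}

Fix a $k$-decomposition of $G$. For a vertex $a$, let $W_a$ be the union of the bags that contain a vertex at distance at most $5k$ from $a$. All vertices of $W_a$ are at distance at most $6k$ from $a$. The components of $G-W_a$ are the \emph{branches at $a$}. The bags defining $W_a$ form a subtree, so the neighbourhood of a branch $K$ lies in one of them. Hence $N(K)$ is $k$-small. Moreover, the vertices of $N(K)$ are at distance at least $5k$ from $a$.

Two vertices $x,x'$ are \emph{$S$-parallel} if $d(x,s)-d(x',s)$ is the same for all $s\in S$. This is an equivalence relation. The following lemma is the key to the running time.

\begin{lemma}\label{lem:parallel}
There is a function $g$ with the following property. Assume that $G$ has a $k$-decomposition and no critical $t$-book. Let $a\in V$, let $S$ be a resolving set, and let $Y$ be an equivalence class of $S$-parallel vertices. Then $|Y\cap W_a|\le12k+1$, and $Y$ meets at most $g(k,t)$ branches at $a$ that are disjoint from $S$.
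\end{lemma}

\begin{proof}
Write $W=W_a$ and fix $s_0\in S$. Since $S$ is resolving, the vertices of $Y$ have distinct distances to $s_0$. So a set of diameter $D$ contains at most $D+1$ vertices of $Y$. This proves the first statement.

Let $q=\max(k,t)$ and $\rho=12(12k+1)$. Let $b$ be given by Lemma~\ref{lem:wide} for $k$ and $\rho$, and let $N$ be given by the same lemma for
\[ m=(12k+1)^{kb}\big(2+(12k+2)^{kb}+t(kb)^4\big). \]
Suppose that $Y$ meets at least $N+12k+2q+1$ branches disjoint from $S$. We construct a critical $t$-book.

\smallskip\noindent\emph{Critical vertices.}
In each of these branches, select the vertex of $Y$ closest to $s_0$. At most $12k+2q+1$ selected vertices are within distance $q$ of $W$, and we discard them. Let $x$ be a remaining vertex, $K$ its branch, and $y\in N(K)$. No neighbour of $x$ leads to $S$, since it would belong to $Y\cap K$ and be closer to $s_0$. For $s\in S$, a geodesic from $s$ to $x$ contains some $c\in N(K)$, so
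\[ d(s,y)\le d(s,c)+k\le d(s,c)+d(c,x)=d(s,x). \]
Thus $S\subseteq H(x,y)$. It follows that $x$ is $t$-critical. It is also at distance at least $t$ from $W$.

\smallskip\noindent\emph{Disjoint territories.}
Let $G^*$ be obtained from $G$ by contracting each branch to a vertex. It has treewidth at most $k$. Lemma~\ref{lem:wide} gives a set $Z^*$ and selected vertices $x_1,\dots,x_m$ whose images are outside $Z^*$ and pairwise at distance more than $\rho$ in $G^*-Z^*$. Replace each contracted vertex of $Z^*$ by its at most $k$ neighbours. We get a set $Z\subseteq W$ with $|Z|\le kb$, and the image of any walk of $G-Z$ starting at some $x_i$ avoids $Z^*$.

A geodesic of $G$ has at most $12k+1$ vertices in $W$, and every edge of $G^*$ has an end in $W$. So the image of a geodesic has length at most $\rho/6$. Hence the territories of $x_1,\dots,x_m$ with respect to $Z$ are pairwise disjoint. In particular $Z\ne\emptyset$.

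\smallskip\noindent\emph{Routed vertices.}
The vector $(d(x_i,z)-d(x_i,a))_{z\in Z}$ takes at most $(12k+1)^{kb}$ values. Keep the indices $i$ giving the most frequent one. For $s\in S$, let
\[ \varepsilon_i(s)=\min_{z\in Z}\big(d(x_i,z)+d(z,s)\big)-d(x_i,s)\ \ge\ 0. \]
If $\varepsilon_i(s)>0$, then $s$ is in the territory of $x_i$. So for each $s$, this happens for at most one $i$. Discard the index with $\varepsilon_i(s_0)>0$, if there is one. For two remaining indices $i,j$, the difference $\varepsilon_i-\varepsilon_j$ is constant on $S$, because $x_i$ and $x_j$ are $S$-parallel and have the same vector. It vanishes at $s_0$, so $\varepsilon_i=\varepsilon_j$. These two functions are never both positive, so they are zero. Hence every remaining $x_i$ is routed.

\smallskip\noindent\emph{The book.}
As $S$ is resolving, a routed vertex is determined by its distances to $Z$. So at most $(12k+2)^{kb}$ routed vertices are adjacent to $Z$. Discard the territories containing them. At least $t(kb)^4$ territories remain, and each contains two disjoint links by Lemma~\ref{lem:page}. For each territory, record two distinct neighbours in $Z$ of each of its two links. Some $t$ territories have the same record. They are the pages of a critical $t$-book.\qed
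\end{proof}

\section{Algorithm description}\label{sec:algo}

Fix a vertex $r$ and a hierarchy for $r$. As in~\cite{BFGR,BDP}, we compute a smallest resolving set among those containing $r$.

\subsection{Generalisation of the problem}

Let $R(x,y)$ be the set of vertices that resolve $\{x,y\}$. A set is resolving if and only if it meets $R(x,y)$ for all $x\ne y$. We describe a partial solution by the sets that remain to be met.

\begin{definition}
Let $A$ be a side and $X\subseteq A$. The \emph{residue} of $X$ is
\[ \Res_A(X)=\{R(x,y)\setminus A : x\ne y,\ R(x,y)\cap(X\cup\{r\})=\emptyset\}. \]
The set $X$ is \emph{extendable} if $\emptyset\notin\Res_A(X)$, that is, if $X\cup(V\setminus A)$ is resolving. A \emph{table} for $A$ contains, for each residue of an extendable subset of $A$, one smallest subset of $A$ with this residue.
\end{definition}

Grouping partial solutions by the constraints they leave is a standard idea, see for instance~\cite{STV}. A residue has at most $n^2$ members and can be computed in polynomial time.

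\subsection{Dynamic programming}

\begin{lemma}\label{lem:dp}
Let the side $A$ be the disjoint union of $A_0,A_1,A_2$, where $|A_0|\le1$ and each of $A_1,A_2$ is a side or is empty. For $i\in\{1,2\}$, let $\mathcal T_i$ be a table for $A_i$, with $\mathcal T_i=\{\emptyset\}$ if $A_i$ is empty. Then the sets $X_0\cup X_1\cup X_2$ with $X_0\subseteq A_0$, $X_1\in\mathcal T_1$ and $X_2\in\mathcal T_2$ include a table for $A$.
\end{lemma}

\begin{proof}
Let $X\subseteq A$ be extendable, and let $i\in\{1,2\}$ with $A_i\neq\emptyset$. By definition,
\[ \Res_A(X)=\{R\setminus A: R\in\Res_{A_i}(X\cap A_i),\ R\cap(X\setminus A_i)=\emptyset\}. \]
So $X\cap A_i$ is extendable for $A_i$. Replacing it by the member of $\mathcal T_i$ with the same residue preserves $\Res_A(X)$ and does not increase $|X|$. Do this for $i=1$ and then for $i=2$.\qed
\end{proof}

\subsection{Algorithm}

We process the sides of the hierarchy in order. For each side, we list the sets of Lemma~\ref{lem:dp}, delete those that are not extendable, and keep a smallest set for each residue. For the last side $V\setminus\{r\}$, a set $X$ is extendable if and only if $X\cup\{r\}$ is resolving. So the last table gives a smallest resolving set containing $r$. The running time is polynomial in $n$ and in the size of the largest table.

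\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to bound the size of the tables.

\begin{lemma}\label{lem:count}
There is a function $f$ such that, if $G$ has a $k$-decomposition and no critical $t$-book, then the extendable subsets of any side $A$ have at most $n^{f(k,t)}$ distinct residues.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded by a function of $k$ and $t$. Fix $a\in N(A)$. The \emph{type} of a vertex $v$ is the vector $\tau(v)=(d(v,c)-d(v,a))_{c\in N(A)}$. There are at most $(2k+1)^k$ types. For $x\in A$ and $y\notin A$, every path from $x$ to $y$ meets $N(A)$, so
\begin{equation}\label{eq:type}
d(x,y)=d(x,a)+d(y,a)+\mu(x,y),
\end{equation}
where $\mu(x,y)=\min_c(\tau(x)_c+\tau(y)_c)$ lies in $[-2k,0]$ and depends only on the two types.

The empty set accounts for one residue. So let $X\subseteq A$ be extendable and non-empty, and let $S$ be the resolving set $X\cup(V\setminus A)$. We split the pairs not resolved by $X\cup\{r\}$ into three kinds, and count the possible contributions of each kind to $\Res_A(X)$.

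\smallskip\noindent\emph{Pairs outside $A$.}
By~\eqref{eq:type}, whether $s\in X$ resolves such a pair depends on $s$ only through $\tau(s)$. So the contribution is determined by the set of types occurring in $X$. The number of possibilities is bounded.

\smallskip\noindent\emph{Pairs inside $A$.}
If $x,y\in A$ and $d(x,r)=d(y,r)$, then for $v\notin A$, \eqref{eq:type} gives
\[ d(x,v)-d(y,v)=\mu(x,v)-\mu(x,r)-\mu(y,v)+\mu(y,r). \]
So $R(x,y)\setminus A$ depends only on $\tau(x)$ and $\tau(y)$. The contribution is determined by a set of pairs of types, and again the number of possibilities is bounded.

\smallskip\noindent\emph{Crossing pairs.}
Call $x\in A$ \emph{exposed} if $X\cup\{r\}$ does not resolve $\{x,y\}$ for some $y\notin A$. For such $x,y$ and any $s\in X$, \eqref{eq:type} gives
\begin{align*}
d(x,a)+d(r,a)-2k&\le d(x,r)=d(y,r)\le d(y,a)+d(r,a),\\
d(y,a)+d(s,a)-2k&\le d(y,s)=d(x,s)\le d(x,a)+d(s,a).
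\end{align*}
Hence $|d(x,a)-d(y,a)|\le2k$, and
\begin{equation}\label{eq:far}
d(x,s)\ge d(x,a)+d(s,a)-4k\quad\text{for all }s\in X.
\end{equation}
Consider the function $s\mapsto d(x,s)-d(x,a)$ on $S$. By~\eqref{eq:type}, it is determined on $V\setminus A$ by $\tau(x)$. On $X$, where $d(x,s)=d(y,s)$, it is determined by $\tau(y)$ and $d(y,a)-d(x,a)$. So the exposed vertices belong to at most $(2k+1)^{2k}(4k+1)$ classes of $S$-parallel vertices.

Let $K$ be a branch at $a$ containing an exposed vertex $x$. We claim that $K\cap S=\emptyset$. Since $K$ is connected and $N(A)\subseteq W_a$, we have $K\subseteq A$. Take $c\in N(K)$. As $N(K)$ is $k$-small and $d(c,a)\ge5k$, every $v\in K$ satisfies
\[ d(v,a)\ge d(v,c)+d(c,a)-2k\ge d(v,c)+3k. \]
A vertex $s\in X\cap K$ would therefore satisfy $d(x,s)\le d(x,a)+d(s,a)-6k$, against~\eqref{eq:far}. This proves the claim.

By Lemma~\ref{lem:parallel}, the number of exposed vertices in $W_a$ and the number of branches containing an exposed vertex are both bounded. Let $F\subseteq A$ be the union of these vertices and these branches. Let $C$ be the union of $N(A)$, of $F\cap W_a$, and of the neighbourhoods of these branches. Then $C$ is a subset of $W_a$ of bounded size. By the claim, $C$ meets every path from $X$ to $F\cup(V\setminus A)$. So the pairs of $F\times(V\setminus A)$ resolved by $s\in X$ depend only on the vector $(d(s,c)-d(s,a))_{c\in C}$, whose entries lie in $[-6k,6k]$.

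Let $X'\subseteq X$ contain one vertex for each vector that occurs. Its size is bounded. The unresolved crossing pairs are exactly the pairs of $F\times(V\setminus A)$ not resolved by $X'\cup\{r\}$. So the contribution is determined by $(F,X')$. The set $W_a$ and its branches do not depend on $X$, so $(F,X')$ can be described by a bounded number of vertices. The number of possibilities is a bounded power of $n$.

\smallskip
The residue is the union of the three contributions, and the lemma follows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:DM}, the input graph has a $k$-decomposition, where $k$ depends only on $w$ and $\ell$. For each vertex $r$, compute a hierarchy with Lemma~\ref{lem:hier} and run the algorithm of Section~\ref{sec:algo}. By Lemma~\ref{lem:count}, all tables have polynomial size. The smallest of the $n$ outputs is a minimum resolving set.\qed
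\end{proof}

\section{Proof of Theorem~\ref{thm:fpt}}\label{sec:fpt}

Lemma~\ref{lem:local} reduces the problem to close pairs, but the vertex resolving a pair may still be far from it. We handle this with distances modulo a constant. No novelty is claimed for the next lemma, which is a classical height function argument. See~\cite{CCK} for distance labels of this kind in local certification, and~\cite{COS2} for metric extensions of monadic second-order logic.

\begin{lemma}\label{lem:mod}
Let $M\ge3$ exceed the length of every isometric cycle of $G$, and let $s\in V$. A map $\varphi:V\to\mathbb Z/M\mathbb Z$ equals $d(s,\cdot)$ modulo $M$ if and only if
\begin{itemize}
\item $\varphi(s)=0$,
\item $\varphi(v)-\varphi(u)\in\{-1,0,1\}$ for every edge $uv$, and
\item every $v\ne s$ has a neighbour $u$ with $\varphi(u)=\varphi(v)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. Give each oriented edge $uv$ the integer weight in $\{-1,0,1\}$ congruent to $\varphi(v)-\varphi(u)$. The weight of a closed walk is a multiple of $M$. A shortest closed walk of non-zero weight would be an isometric cycle, since a repeated vertex or a shortcut would split it into two shorter closed walks with the same total weight. Its length would then be less than $M$, which is impossible.

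So the weights are the differences of a map $\psi:V\to\mathbb Z$ with $\psi(s)=0$, and $\psi\equiv\varphi$ modulo $M$. The second condition gives $\psi(v)\le d(s,v)$. By the third, we can start at $v$ and decrease $\psi$ by one at each step until we reach $s$. Hence $d(s,v)\le\psi(v)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fpt}]
In the first case, we may assume $\ell\ge3$, and we let $t=2\ell-1$. In the second case, let $\ell=t=5$. In both cases $G$ has no isometric cycle longer than $\ell$, and no $t$-critical vertex by Lemma~\ref{lem:fork}. Let $M=t+1>\ell$. If $d(x,y)<t$, then $s$ resolves $\{x,y\}$ if and only if $d(s,x)\not\equiv d(s,y)$ modulo $M$.

By Lemma~\ref{lem:local}, a set $S$ is therefore resolving if and only if the following holds: for all distinct $x,y$ at distance less than $t$, there are $s\in S$ and a map $\varphi$ satisfying the conditions of Lemma~\ref{lem:mod} with $\varphi(x)\ne\varphi(y)$. Encoding $\varphi$ by $M$ sets of vertices, this is a monadic second-order formula that depends only on $t$ and quantifies only over vertices and sets of vertices. Finding a smallest set satisfying such a formula is FPT parameterized by the formula and the clique-width~\cite{CMR,OS}.\qed
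\end{proof}

By Lemma~\ref{lem:fork}(i), the same proof applies when even holes are allowed, if the largest number of rungs of a ladder is added to the parameter.

\section{Proofs of Theorems~\ref{thm:class} and~\ref{thm:minor}}\label{sec:hard}

We adapt the reduction of~\cite{COS} from \textsc{Vertex Cover}. Let $\Gamma$ be a non-empty graph without isolated vertices. Give its edges $e$ distinct positive \emph{levels} $h_e$. We start from an edge $ab$. A \emph{tail} of length $h$ consists of
\begin{itemize}
\item two paths $a_1\dots a_h$ and $b_1\dots b_h$, with the edges $aa_1$ and $bb_1$;
\item four vertices $p,q,s,s'$, with the edges $pa_1,pb,qb_1,qa$ and $sp,sb,s'q,s'a$;
\item for some values of $i$, a \emph{rung} $a_ib_i$;
\item for some values of $i$, a \emph{marker} $x_i$ adjacent to $a_i$ and $b_i$.
\end{itemize}
A \emph{filled} tail also has the edges $pa$ and $qb$. We use three constructions.
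\begin{itemize}
\item[(A)] For each vertex $v$ of $\Gamma$, take a tail of length $\max_e h_e$ with all rungs, and with a marker at level $h_e$ for each edge $e$ incident with $v$. Let $c_v$ be its vertex $p$.
\item[(B)] Fix $m\ge1$ and take all levels $h_e$ to be multiples of $m$. Proceed as in (A), but with filled tails and with rungs exactly at the multiples of $m$.
\item[(C)] For each vertex $v$ and each edge $e$ incident with $v$, take a filled tail of length $h_e$ with no rung and with one marker, at level $h_e$. For each $v$, add a vertex $c_v$ adjacent to $a$, to $b$, and to the vertices $p$ and $a_1$ of all tails of $v$. Add also a vertex $s_v$ adjacent to $c_v$ and $b$.
\end{itemize}
Let $G_0$ be the resulting graph. Let $U$ consist of $a$, $b$, and all the vertices $s$, $s'$ and $s_v$. The graph $G$ is obtained from $G_0$ by adding, for each $z\in U$, two new vertices $\dot z,\ddot z$ forming a triangle with $z$. Up to minor details, (A) is the construction of~\cite{COS}.

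\begin{lemma}\label{lem:red}
In each construction, $\dim(G)-|U|$ is the minimum size of a vertex cover of $\Gamma$.
\end{lemma}

\begin{proof}
We first find the pairs of $G_0$ not resolved by $U$. They avoid $U$. They also avoid the vertices $p$, $q$ and $c_v$, since each of these is the only neighbour in $G_0-U$ of some vertex of $U$. The other vertices have the following distances, where ``other'' refers to any other tail.
\[
\begin{array}{c|cccccc}
 & a & b & \ \text{own }s\ & \ \text{own }s'\ & \ \text{other }s\ & \ \text{other }s'\ \\ \hline
a_i & i & \ i+1\ & i+1 & i+1 & i+2 & i+1\\
b_i & \ i+1\ & i & i+1 & i+1 & i+1 & i+2\\
x_i & i+1 & i+1 & i+2 & i+2 & i+2 & i+2
\end{array}
\]
The rows of $a_1$ and $b_1$ are read from the construction, and differ by at most one in each column. A path from $a_i$ to $U$ first reaches $\{a_1,b_1\}$ either at $a_1$, after at least $i-1$ steps, or at $b_1$, after at least $i$ steps. This gives the row of $a_i$, and the two other rows follow. In the same way, $d(x_i,s_v)=i+2$ for every $v$ in (C).

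So the unresolved pairs are exactly the pairs of markers of the same level. There is one such pair for each edge of $\Gamma$. Let $K_v$ be the union of the tails of $v$, together with $c_v$ and $s_v$ in (C). Its neighbourhood in $G_0$ is $\{a,b\}$. Hence the pair of an edge $e=uv$ is resolved by no vertex of $G_0$ outside $K_u\cup K_v$. It is resolved by $c_v$, which is at distance at most $h_e+1$ from the marker in $K_v$ and at least $h_e+2$ from the marker in $K_u$.

A resolving set of $G$ contains $\dot z$ or $\ddot z$ for each $z\in U$, and these vertices resolve the same pairs of $G_0$ as $z$. So it also meets $K_u\cup K_v$ for each edge $uv$. This gives the lower bound. Conversely, take all the vertices $\dot z$, and the vertices $c_v$ for $v$ in a vertex cover. All pairs of $G_0$ are resolved. The only neighbours of $\dot z$ are $\ddot z$ and $z$, and these are resolved by $\dot y$ for any other $y\in U$. So this set is resolving.\qed
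\end{proof}

\begin{lemma}\label{lem:hard}
\MD{} is NP-complete on each of the following classes:
\begin{itemize}
\item[(A)] graphs of treewidth at most $3$ and tree-length at most $2$ in which every minor of minimum degree at least three is a minor of some $B_t$;
\item[(B)] for any fixed $m\ge1$, graphs of treewidth at most $3$ whose holes all have length $2m+2$;
\item[(C)] even-hole-free graphs of treewidth at most $4$.
\end{itemize}
\end{lemma}

\begin{proof}
The problem is in NP. With the smallest possible levels, the constructions take polynomial time. By Lemma~\ref{lem:red}, it suffices to check that $G$ is in the corresponding class.

\smallskip\noindent(A) Write $a_0=a$ and $b_0=b$. The triangles of $G$, the sets $\{a_{i-1},b_{i-1},a_i,b_i\}$, and the sets $\{p,a_1,b\}$ and $\{q,b_1,a\}$ are the bags of a tree-decomposition. They have size at most $4$ and diameter at most $2$.

Deleting a vertex of degree at most two and making its neighbours adjacent preserves all minors of minimum degree at least three, since such a vertex cannot form a branch set alone. Apply this to the vertices $\dot z,\ddot z$, then to $s,s',p,q$ and the markers, then to $a_i,b_i$ for $i=h,\dots,2$. The remaining graph is $B_{|V(\Gamma)|}$.

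\smallskip\noindent(B) and (C) Consider a tail. In (B), let $P=a_1\dots a_mb_m\dots b_1$ and $D=\{a,p\}$. In (C), let $P=a_1\dots a_hx_hb_h\dots b_1$ and $D=\{a,p,c_v\}$. Let $J$ be the subgraph induced by $P\cup D\cup\{b,q\}$. The graph $G$ is obtained by gluing along cliques the graphs $J$, triangles and, in (B), cycles of length $2m+2$. Gluing along cliques creates no hole and does not increase the largest treewidth. So we only have to study $J$.

The set $D\cup\{b,q\}$ induces a chordal graph, so every hole of $J$ meets $P$. The interior vertices of $P$ have degree two in $J$. Outside $P$, the neighbourhoods of $a_1$ and $b_1$ in $J$ are the cliques $D$ and $\{b,q\}$. So a hole of $J$ consists of all of $P$ and one vertex of each of these cliques. Its length is $2m+2$ in (B) and $2h+3$ in (C).

Finally, take the bags $D\cup\{b,a_1\}$, $\{a,b,a_1,b_1\}$ and $\{a,b,q,b_1\}$, and attach to the second one a decomposition of width at most two of $P$ with the edge $a_1b_1$ added. This shows that $J$ has treewidth at most $3$ in (B) and at most $4$ in (C).\qed
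\end{proof}

\begin{proof}[of Theorem~\ref{thm:class}]
The hardness in (a) follows from Lemma~\ref{lem:hard}(B), and in (b) from Lemma~\ref{lem:hard}(A). The hardness in (c) follows from Lemma~\ref{lem:hard}(B) with $m=1$, because graphs with no hole longer than four are $1$-hyperbolic~\cite{WZ}.

We turn to the other cases. In each item, the length of isometric cycles is bounded. If $w\le2$, the graph has no $K_4=B_1$ minor, so it has no $3$-book by Lemma~\ref{lem:minor}, and Theorem~\ref{thm:main} applies. If $w\ge3$, there are three cases. Either $L$ contains only odd numbers, or $\lambda\le1$ and the graph is chordal, or $\delta<1$ and the graph is $\frac12$-hyperbolic because distances are integers. Bounded treewidth implies bounded clique-width, so Theorem~\ref{thm:fpt} applies in each case.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:minor}]
Suppose that a member of $\mathcal M$ is a minor of $B_t$. Then $\mathcal M$-minor-free graphs have no $B_t$ minor. As $B_t$ is planar, they have bounded treewidth~\cite{RS}. They have no $(t+2)$-book by Lemma~\ref{lem:minor}. Those of tree-length at most $\lambda$ have no isometric cycle longer than $3\lambda$. So Theorem~\ref{thm:main} applies. If no member of $\mathcal M$ is a minor of any $B_t$, then all the graphs of Lemma~\ref{lem:hard}(A) are $\mathcal M$-minor-free.\qed
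\end{proof}

\end{document}
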